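\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\BB}{\mathbb B}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\UU}{\mathbb U}
\newcommand{\VV}{\mathbb V}
\newcommand{\WW}{\mathbb W}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}

\title{The optimal bound for the Lyapunov spectrum of ball quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find the optimal upper bound for the sum of the Lyapunov exponents of a weight one variation of Hodge structures on a ball quotient, for every dimension and every ratio of the Hodge numbers, and we classify the variations attaining it. The proof uses Harder--Narasimhan filtrations of the Higgs field along a generic flag of tangent directions.

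We also show that the exponent one only comes from exterior powers of the uniformizing variation. This answers a question of Kappes and M\"oller on arithmeticity.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper determines how large the Lyapunov spectrum of a weight one variation of Hodge structures (VHS) on a ball quotient can be. Throughout, $B=\BB^n/\Gamma$, where $\Gamma\subset\PU(1,n)$ is a torsion-free lattice, cocompact or not, and the holomorphic sectional curvature is $-4$.

\medskip
\paragraph{\textbf{Lyapunov exponents}}
Let $\VV$ be a polarized complex VHS of weight one on $B$, with Hodge bundles $E^{1,0}$ and $E^{0,1}$ of ranks $p$ and $q$. We call $(p,q)$ its signature and put $m=\min(p,q)$. Counted with complex multiplicity, the Lyapunov exponents of $\VV$ along the geodesic flow are
$\lambda_1\ge\dots\ge\lambda_m\ge0$, their negatives, and $|p-q|$ further zeros. Write
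\[ d(\VV)=\lambda_1+\dots+\lambda_m .\]
Kappes and M\"oller \cite[Theorem~1.1 and \S3.1]{KM} showed that $\lambda_1\le1$, with equality if $\VV$ has a uniformizing summand. Extending a formula of Kontsevich \cite{Kon}, they also proved that
\begin{equation}\label{eq:KM}
d(\VV)=\frac{(n+1)\,\mathrm c_1(E^{1,0}).\mathrm c_1(\omega_{\overline B})^{n-1}}{\mathrm c_1(\omega_{\overline B})^n}
\end{equation}
if the monodromy at infinity is unipotent. Here $\omega_{\overline B}$ is the log-canonical bundle of a smooth compactification, and $E^{1,0}$ stands for its Deligne extension. Their theorem leaves open how large this number can be, and which variations have $\lambda_1=1$.

\medskip
\paragraph{\textbf{Homogeneous variations}}
Let $\widetilde\Gamma$ be the preimage of $\Gamma$ in $\SU(1,n)$, and let $\UU$ be the uniformizing VHS, of signature $(1,n)$, given by the standard representation. For $0\le k\le n+1$ the exterior power $\bigwedge^k\UU$ is again of weight one after a shift of indices (compare \cite{Sat}). Its exponents lie in $\{0,\pm1\}$, and it has
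\begin{equation}\label{eq:wedge}
p=\binom n{k-1},\qquad q=\binom nk,\qquad d=\binom{n-1}{k-1}.
\end{equation}
We call $\VV$ \emph{homogeneous} if it is a direct sum of variations $\bigwedge^k\UU\otimes\WW$, with $\WW$ a unitary representation of $\widetilde\Gamma$ such that the centre acts trivially on the product. Our main result says that these variations are extremal. Put
\[
\Lambda_n(p,q)=\frac2{n(n+1)}\sum_{a=1}^n\min\{ap,\ (n+1-a)q\}.
\]

\begin{theorem}\label{thm:main}
Let $\VV$ be a polarized complex VHS of weight one and signature $(p,q)$ on $B$, with arbitrary monodromy at infinity.
\begin{itemize}
\item[i)] \textbf{Optimal bound.} We have
\[\lambda_1+\dots+\lambda_m\le\Lambda_n(p,q).\]
On every $B$, and for every ratio $p:q$, there is a VHS for which equality holds.
\item[ii)] \textbf{Rigidity.} Equality holds if and only if
\[\textstyle\VV\cong\bigl(\bigwedge^k\UU\otimes\WW\bigr)\oplus\bigl(\bigwedge^{k+1}\UU\otimes\WW'\bigr)\]
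for some $0\le k\le n$ and unitary $\WW,\WW'$, possibly zero.
\item[iii)] \textbf{Normalization.} We have $\lambda_1=1$ if and only if $\VV$ has a non-zero direct summand $\bigwedge^k\UU\otimes\WW$ with $1\le k\le n$ and $\WW$ unitary.
\end{itemize}
\end{theorem}

Thus the convex cone generated by the triples $(p,q,d)$ of all weight one VHS on $B$ is polyhedral. It does not depend on $\Gamma$, and it is spanned by the $n+2$ triples \eqref{eq:wedge}. Moreover $\lambda_1+\dots+\lambda_j\le\min\{j,\Lambda_n(p,q)\}$, and the variations in ii) attain this bound for all $j$ at once.

\medskip
\paragraph{\textbf{Earlier bounds}}
Two general bounds for $d$ were available. The first is the Milnor--Wood inequality $d\le\min(p,q)$, which follows from \cite{KM} or \cite{BI}. Its equality case for cocompact lattices is due to Koziarz and Maubon \cite{KoM}. The second is the Arakelov inequality of Viehweg and Zuo \cite{VZ}, which by \eqref{eq:KM} reads
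\begin{equation}\label{eq:VZ}
d\le\frac{n+1}n\cdot\frac{pq}{p+q}.
\end{equation}
Its equality case, also over other bases, is studied in \cite{MVZ} and recently in \cite{CGT,Ara}.

To compare these with Theorem~\ref{thm:main}, put $x=(n+1)p/(p+q)$. Then $\Lambda_n$ is the minimum of the linear forms $\ell_0,\dots,\ell_n$ given by
\begin{equation}\label{eq:ell}
\begin{split}
\ell_k(p,q)&=\frac{(n-k)(n+1-k)\,p+k(k+1)\,q}{n(n+1)}\\
&=\frac{n+1}n\cdot\frac{pq}{p+q}+\frac{p+q}{n(n+1)}\,(x-k)(x-k-1).
\end{split}
\end{equation}
The forms $\ell_0=p$ and $\ell_n=q$ give the Milnor--Wood inequality. To our knowledge the inequalities $d\le\ell_k$ for $0<k<n$ are new. They are strictly stronger than both earlier bounds whenever $1<x<n$ and $x$ is not an integer. For real variations, such as those attached to families of curves or abelian varieties, this happens in every even dimension.

\begin{cor}\label{cor:real}
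Let $\nu=\lfloor n/2\rfloor$. A real polarized VHS of weight one and rank $2p$ on $B$ satisfies
\[\lambda_1+\dots+\lambda_p\le\frac{\nu+1}{2\nu+1}\,p ,\]
and the constant is optimal for every $B$.
\end{cor}

For surfaces the constant is $2/3$, where \eqref{eq:VZ} gives $3/4$. Theorem~\ref{thm:steps} below is a finer bound, in terms of ranks attached to the Higgs field, which is attained exactly by the homogeneous variations.

Optimality in Theorem~\ref{thm:main} refers to the ratio $p:q$. For an individual signature, such as $(1,1)$ when $n\ge2$, the bound need not be attained. We make no claim about higher weight.

\medskip
\paragraph{\textbf{Arithmeticity}}
In \cite[\S5]{KM} the spectrum of a real VHS is called \emph{maximally degenerate} if $1$ and $-1$ occur twice (once if $n=1$) and all other exponents vanish. It is asked there whether this forces a summand of signature $(1,n)$, as the missing step towards a criterion for arithmeticity. The answer is yes.

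\begin{cor}\label{cor:arith}
Let $\VV$ be a real polarized VHS of weight one on $B$ whose exponents lie in $\{0,\pm1\}$ and are not all zero. Then $\VV_\CC$ is homogeneous. If the spectrum is maximally degenerate, then $\VV_\CC$ has a uniformizing summand of signature $(1,n)$. If the monodromy of $\VV$ preserves a $\ZZ$-lattice, then $\Gamma$ is arithmetic.
\end{cor}

For $n=1$, a related rigidity theorem in arbitrary weight is proved by Yu and Zhang \cite{YZ}.

\medskip
\paragraph{\textbf{Structure of the paper}}
Section~\ref{sec:back} collects background material, and Section~\ref{sec:norm} proves Theorem~\ref{thm:main}~iii). Parts i) and ii) are proved in Section~\ref{sec:sum}. The idea of integrating curvature along the foliation by complex geodesics is taken from \cite{KoM}. We apply it to the Harder--Narasimhan filtration defined by the Higgs field in directions \emph{normal} to the leaf, and we add these directions one at a time. Section~\ref{sec:arith} treats Corollary~\ref{cor:arith}.

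\section{Background}\label{sec:back}

\subsection{Frames and complex geodesics}
Let $G=\SU(1,n)$ and $X=\widetilde\Gamma\backslash G$, with its invariant probability measure. Let $\partial_1,\dots,\partial_n$ be the coordinate vector fields on $\BB^n$. An element $g\in G$ determines a unitary frame $v_i(g)=g_*(\partial_i|_0)$ at $g\cdot0$ and a complex geodesic
\[\iota_g\colon\DD\to\BB^n,\qquad z\mapsto g\cdot(z,0,\dots,0).\]
Let $l_z\in G$ be the transvection taking $0$ to $(z,0,\dots,0)$. Along $\iota_g$ we have
\begin{equation}\label{eq:frame}
v_1(gl_z)=(1-|z|^2)\,g_*\partial_1,\qquad v_i(gl_z)=(1-|z|^2)^{1/2}\,g_*\partial_i\quad(i\ge2).
\end{equation}
On the unit disc $\DD$ we use the Laplacian $D=(1-|z|^2)^2\partial_z\partial_{\bar z}$, so that $D\log(1-|z|^2)=-1$.

\begin{lemma}\label{lem:stokes}
Let $\phi$ and $\psi$ be bounded measurable functions on $X$, with $\phi>0$ almost everywhere. Suppose that, for almost every $g$, the function $z\mapsto\phi(gl_z)$ agrees almost everywhere with a continuous function $\phi_g$ that is smooth where it is positive, and that $D\log\phi_g\ge\psi(gl_z)$ for almost every $z$. Then $\int_X\psi\le0$.
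\end{lemma}

\begin{proof}
Choose a smooth convex function $\chi$ that vanishes on $(-\infty,-C-1]$ and has derivative one on $[-C,\infty)$. Then $\chi(\log\phi)$ is bounded on $X$. The function $\chi(\log\phi_g)$ is smooth on all of $\DD$, and
\[D\chi(\log\phi_g)\ge\chi'(\log\phi_g)\,\psi(gl_z)\]
almost everywhere. Integrate this against a non-negative test function on $\DD$, move $D$ to the test function, and average over $g$. The left side gives zero, since $\int_X\chi(\log\phi(gl_z))\,dg$ does not depend on $z$. Hence $\int_X\chi'(\log\phi)\psi\le0$. Now let $C\to\infty$.
\end{proof}

\subsection{Weight one variations}
Write $E=E^{1,0}$ and $F=E^{0,1}$ for the Hodge bundles with their Hodge metrics, where $F$ is the holomorphic quotient bundle. Let $\theta(v)\colon E\to F$ be the Higgs field, and put $\theta_i(g)=\theta(v_i(g))$. For a linear map, $\|\cdot\|$ is the operator norm and $|\cdot|$ the Hilbert--Schmidt norm. Let $V$ be the space of flat sections on $\BB^n$ and $\rho$ the monodromy representation. The Hodge norm of $s\in V$ at $y\in\BB^n$ is $\|s\|_y$.

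Decompose $V=E_{g\cdot0}\oplus F_{g\cdot0}$. The fibre of $E$ at $\iota_g(z)$ is the graph of a strict contraction $f_g(z)$. The map $f_g$ is holomorphic, with $f_g(0)=0$ and $f_g'(0)=\theta_1(g)$. The Schwarz lemma, applied to matrix coefficients, gives
\begin{equation}\label{eq:schwarz}
\|\theta_1(g)\|\le1,\qquad\|f_g(z)\|\le|z|,
\end{equation}
and equality on the left implies equality on the right for all $z$.

For a hermitian holomorphic bundle $A$ on $\DD$, put $\kappa(A)=-D\log\det h_A$, where $h_A$ is the Gram matrix of a holomorphic frame. This quantity is additive in exact sequences with the induced metrics. Along $\iota_g$, with $t=\theta_1(gl_z)$, the curvatures of $E$ and $F$ are $t^*t$ and $-tt^*$. Curvature decreases in holomorphic subbundles. So subbundles $E'\subset\iota_g^*E$ and $F'\subset\iota_g^*F$ with orthogonal projections $\pi$ and $\pi'$ satisfy
\begin{equation}\label{eq:curv}
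\kappa(E')\le|t\pi|^2,\qquad\kappa(F')\le-|\pi't|^2,
\end{equation}
with equality for $E'=E$ and $F'=F$.

The manifold $B$ is quasi-projective (see \cite{Mok}), so Deligne's semisimplicity theorem applies \cite[Proposition~1.13]{Del}; see \cite{SS} for monodromy that is not quasi-unipotent. It says that $\VV$ is a direct sum of sub-VHS with irreducible monodromy, and that the Hodge decomposition of a polarized VHS with given irreducible monodromy is unique up to a shift of indices.

\subsection{The Lyapunov spectrum}
Let $\tanh\delta_1\ge\dots\ge\tanh\delta_m$ be the singular values of $f_g(\tanh T)$. Parallel transport from $\iota_g(0)$ to $\iota_g(\tanh T)$, over a distance $T$, then has singular values $e^{\pm\delta_i}$ and $1$. By \eqref{eq:schwarz} we have $\delta_i\le T$. Hence $y\mapsto\log\|s\|_y$ is $1$-Lipschitz for every non-zero $s\in V$. In particular Oseledets' theorem applies to the ergodic geodesic flow, and
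\begin{equation}\label{eq:lim}
\lambda_i=\lim_{T\to\infty}\frac1T\int_X\delta_i .
\end{equation}
We need \eqref{eq:KM} only in the following analytic form, which requires no hypothesis at infinity.

\begin{lemma}[cf.\ \cite{Kon,KM}]\label{lem:sum}
We have $d(\VV)=\int_X|\theta_1|^2$.
\end{lemma}

\begin{proof}
Call the integral $I$, and put $w(z)=-\int_X\log\det\bigl(1-f_g(z)^*f_g(z)\bigr)\,dg$. This function is continuous by \eqref{eq:schwarz}, it is radial, and $w(0)=0$. The matrix $1-f_g^*f_g$ is a Gram matrix for $E$, so $Dw=I$ by \eqref{eq:curv}. Therefore $w=-I\log(1-|z|^2)$. Evaluate at $z=\tanh T$, and use \eqref{eq:lim} together with $-\log(1-\tanh^2\delta)=2\delta+O(1)$.
\end{proof}

If the monodromy is $S\otimes W$, with $S$ a representation of $G$ and $W$ unitary, the exponents can be computed with a $G$-equivariant norm on $S$ \cite[Lemma~2.6]{KM}. They are the eigenvalues of $\mathrm{diag}(1,0,\dots,0,-1)\in\mathfrak{sl}_{n+1}(\CC)$ on $S\otimes W$. For $S=\bigwedge^k\CC^{n+1}$ the Hodge components at a positive line $y$ are $y\wedge\bigwedge^{k-1}y^\perp$ and $\bigwedge^ky^\perp$. This gives \eqref{eq:wedge}.

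\subsection{Kronecker modules}
A \emph{Kronecker module} $M$ consists of vector spaces $E$ and $F$, of dimensions $p$ and $q$, and a linear map $H\to\Hom(E,F)$ from a third vector space. A \emph{submodule} is a pair of subspaces $(E',F')$ with $HE'\subset F'$. For $a,b\ge0$ define the \emph{weighted rank}
\[r_H(a,b)=\min_{(E',F')}\{a\codim E'+b\dim F'\}\ \le\ \min\{ap,bq\}.\]
For $a=b=1$ this is the non-commutative rank of \cite{FR}. If moreover $\dim H=1$, it is the ordinary rank.

The module is \emph{semistable} if $p\dim F'\ge q\dim E'$ for all submodules. In that case every submodule satisfies
\begin{equation}\label{eq:ss}
a\codim E'+b\dim F'\ge\min\{ap,bq\}.
\end{equation}
Indeed, this is trivial if $pq=0$, and otherwise $\codim E'/p+\dim F'/q\ge1$.

Every module has a unique Harder--Narasimhan filtration $0=M^0\subset\dots\subset M^l=M$ by submodules $M^j=(E^j,F^j)$; see \cite{Rei}. Its quotients are semistable, of dimensions $(p_j,q_j)$, and $q_j/(p_j+q_j)$ is strictly increasing in $j$. The dimension vectors of the $M^j$ are the vertices of one side of the convex hull of the dimension vectors of all submodules, and $M^j$ is the only submodule with its dimension vector. We have
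\begin{equation}\label{eq:HN}
r_H(a,b)=\sum_j\min\{ap_j,bq_j\}.
\end{equation}
For ``$\ge$'' apply \eqref{eq:ss} to the graded pieces of a submodule. For ``$\le$'' take a suitable $M^j$.

If $pq>0$, then $M$ is semistable if and only if some homogeneous $\SL(E)\times\SL(F)$-invariant polynomial of positive degree does not vanish at $M$ \cite[Proposition~3.1]{King}. By finite generation, there is a degree $e>0$ in which the invariants have no common zero on the semistable modules of the given dimensions. Under a change of bases $(\alpha,\beta)\in\GL(E)\times\GL(F)$, an invariant of degree $e$ is multiplied by $(\det\alpha)^{-e/p}(\det\beta)^{e/q}$.

Let $Y_N$ be the Grassmann bundle of $N$-dimensional subspaces $H\subset T_y\BB^n$. The Higgs field attaches a Kronecker module $H\to\Hom(E_y,F_y)$ to each point of $Y_N$.

\begin{lemma}\label{lem:generic}
There is a proper $\Gamma$-invariant analytic subset of $Y_N$ outside which the function $r_H$ and the dimensions $(p_j,q_j)$ are constant. Call the points outside it \emph{generic}. If a holomorphic disc in $Y_N$ contains a generic point, then the Harder--Narasimhan filtrations at its generic points extend to filtrations of $E$ and $F$ by holomorphic subbundles on the whole disc.
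\end{lemma}

\begin{proof}
The submodules with a given dimension vector form a closed analytic subset $Z$ of a product of Grassmann bundles over $Y_N$. Its image in $Y_N$ is analytic by Remmert's theorem. Remove those images that are not all of $Y_N$. On what remains, the set of dimension vectors of submodules is constant, which proves the first claim.

For the dimension vector of $M^j$, the set $Z$ has exactly one point over each generic point. In particular $M^j$ varies continuously there. Pull $Z$ back to the disc, and take the closure of the part lying over the generic points. This is an analytic curve that maps properly and with degree one onto the disc. So it is the graph of a holomorphic section.
\end{proof}

\section{Normalization}\label{sec:norm}

By semisimplicity and \eqref{eq:wedge}, Theorem~\ref{thm:main}~iii) reduces to the following statement.

\begin{prop}\label{prop:norm}
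If $\VV$ is irreducible and $\lambda_1=1$, then $\VV\cong\bigwedge^k\UU\otimes\WW$ with $1\le k\le n$ and $\WW$ unitary.
\end{prop}

\begin{proof}
We first find a flat section whose norm is known exactly. For a unit tangent vector $v$ of $\BB^n$, let $L(v)\subset V$ consist of the sections whose upper growth rate along the geodesic ray of $v$ is at most $-1$. By the Lipschitz bound, $L(v)$ depends only on the endpoint of the ray. For almost every $v$ it is the Oseledets space of the exponent $-1$, of some dimension $\mu>0$.

By the theorems of Oseledets and Birkhoff, the logarithmic derivative of the norm on $\det L(v)$ in the direction $v$ has mean $-\mu$. This derivative is the sum of the numbers $\partial_v\log\|s_i\|\ge-1$ over any orthonormal basis $s_1,\dots,s_\mu$ of $L(v)$. Hence, for almost every $v$, we have $\partial_v\log\|s\|=-1$ for all non-zero $s\in L(v)$.

By Fubini's theorem there are a boundary point, represented by a null vector $\xi\in\CC^{1,n}$, and a section $s\neq0$, such that $\log\|s\|$ has derivative $-1$ in the direction of $\xi$ at almost every point. By continuity this holds at every point. As $\log\|s\|$ is $1$-Lipschitz, its gradient is that of the Busemann function $y\mapsto\log|\langle\xi,\tilde y\rangle|$, where $\tilde y$ is a unit vector on the line $y$. After rescaling $s$,
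\begin{equation}\label{eq:buse}
\|s\|_y^2=|\langle\xi,\tilde y\rangle|^2\qquad\text{for all }y\in\BB^n.
\end{equation}

The solutions $(\xi,s)\in\CC^{n+1}\times V$ of \eqref{eq:buse} form a real algebraic set. It is preserved by the pairs $(\gamma,\rho(\gamma))$ with $\gamma\in\widetilde\Gamma$, hence by their real Zariski closure $J\subset G\times\GL(V)$. Let $C$ be the kernel of $J\to G$. By \eqref{eq:buse}, the orbit $Cs$ is bounded. The vectors with bounded $C$-orbit form a subspace of $V$, which is invariant under the monodromy because $C$ is normal in $J$. By irreducibility this subspace is $V$. So $C$ is compact.

By Borel density, $J\to G$ is onto. The map of Lie algebras splits by Levi's theorem. Since $\SL_{n+1}(\CC)$ is simply connected, the splitting integrates to a representation $\sigma\colon G\to\GL(V)$ with graph in $J$. The identity component of $\mathrm{Aut}(C)$ is compact, and $G$ has no non-trivial continuous homomorphism to a compact Lie group. So $\sigma(G)$ centralizes $C$, and $\rho(\gamma)=\sigma(\gamma)u(\gamma)$ for a homomorphism $u\colon\widetilde\Gamma\to C$. By irreducibility $V=S\otimes W$, with $S$ an irreducible representation of $G$ and $W$ unitary.

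The largest eigenvalue of $\mathrm{diag}(1,0,\dots,0,-1)$ on $S$ is the sum of the coefficients of the highest weight in the basis of fundamental weights. It equals $\lambda_1=1$, so $S=\bigwedge^k\CC^{n+1}$ with $1\le k\le n$. The Hodge decompositions agree by Deligne's theorem.
\end{proof}

\section{The sum of the Lyapunov exponents}\label{sec:sum}

Put $R_0=0$, and for $1\le N\le n$ define the integer
\[R_N=\sum_{a=1}^Nr_H(a,N+1-a),\qquad H\in Y_N\text{ generic}.\]
For instance, $R_1$ is the generic rank of $\theta(v)$.

\begin{theorem}\label{thm:steps}
For $1\le N\le n$ we have
\begin{equation}\label{eq:step}
N\,d(\VV)\le R_N-R_{N-1}.
\end{equation}
Consequently $d(\VV)\le\frac2{n(n+1)}R_n$, with equality if and only if $\VV$ is homogeneous.
\end{theorem}

Fix $N$. For $g\in G$ put
\[H'=\langle v_2(g),\dots,v_N(g)\rangle,\qquad H=H'\oplus\CC v_1(g),\qquad t=\theta_1(g).\]
As $G$ acts transitively on $Y_N$ and $Y_{N-1}$, both $H$ and $H'$ are generic for almost every $g$. Let $M^j=(E^j,F^j)$, $1\le j\le l$, be the Harder--Narasimhan filtration for $H'$. The map $t$ need not preserve it. Put
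\[s_j=\frac{Nq_j}{p_j+q_j},\qquad c_j=s_jp_j=(N-s_j)q_j .\]
Then $0\le s_1<\dots<s_l\le N$, and these numbers are the same for almost all $g$. For $s\in[0,N]$, let $(E^{\le s},F^{\le s})$ be the largest $M^j$ with $s_j\le s$, or zero if there is none. Define
\[\tau(s)=\rk\bigl(t\colon E^{\le s}\to F/F^{\le s}\bigr).\]
We compare both sides of \eqref{eq:step} with $\sum_jc_j+\int_0^N\tau(s)\,ds$.

\subsection{A rank inequality}

\begin{lemma}\label{lem:rank}
If $H$ and $H'$ are generic, then
\[\sum_jc_j+\int_0^N\tau(s)\,ds\le R_N-R_{N-1}.\]
\end{lemma}

\begin{proof}
Fix $a\in\{1,\dots,N\}$ and an $H$-submodule $(E',F')$ that realizes $r_H(a,N+1-a)$. It induces an $H'$-submodule of each $M^j/M^{j-1}$. Let $x_j$ be the codimension of its first component and $y_j$ the dimension of its second. Then $\sum x_j=\codim E'$ and $\sum y_j=\dim F'$.

The map $t$ sends $E'\cap E^{\le s}$ into the image of $F'$ in $F/F^{\le s}$. Therefore
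\[\tau(s)\le\sum_{s_j\le s}x_j+\sum_{s_j>s}y_j .\]
Let $s_{j,a}$ be the point of $[a-1,a]$ nearest to $s_j$. Integration gives
\[\int_{a-1}^a\tau(s)\,ds\le\sum_j\bigl((a-s_{j,a})x_j+(s_{j,a}-a+1)y_j\bigr).\]
Subtract this from $r_H(a,N+1-a)=\sum_j\bigl(ax_j+(N+1-a)y_j\bigr)$, and apply \eqref{eq:ss} to each graded piece. With $m_j(s)=\min\{sp_j,(N-s)q_j\}$ we obtain
\[r_H(a,N+1-a)-\int_{a-1}^a\tau(s)\,ds\ \ge\ \sum_j\bigl(s_{j,a}x_j+(N-s_{j,a})y_j\bigr)\ \ge\ \sum_jm_j(s_{j,a}).\]
Now sum over $a$. For fixed $j$, the $N$ numbers $s_{j,1},\dots,s_{j,N}$ are $s_j$ together with $1,\dots,N-1$. We have $m_j(s_j)=c_j$, and $\sum_jm_j(a)=r_{H'}(a,N-a)$ by \eqref{eq:HN}. So the right sides add up to $\sum_jc_j+R_{N-1}$.
\end{proof}

\subsection{A curvature inequality}
Let $\pi_j$ be the orthogonal projection of $E$ onto the orthogonal complement of $E^{j-1}$ in $E^j$, and define $\pi'_j$ on $F$ in the same way. Put $t_{ji}=\pi'_jt\pi_i$.

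\begin{lemma}\label{lem:curv}
We have $\displaystyle\int_X\sum_{i,j}(N+s_i-s_j)\,|t_{ji}|^2\le\sum_jc_j$.
\end{lemma}

\begin{proof}
Put $A_j=E^j/E^{j-1}$ and $B_j=F^j/F^{j-1}$, with the induced metrics. For each $j$ with $p_jq_j>0$, choose a degree $e_j>0$ in which the $\SL_{p_j}\times\SL_{q_j}$-invariants of $(N-1)$-tuples of $q_j\times p_j$ matrices have no common zero on the semistable locus. Let $P_j$ be the vector formed by a basis of these invariants.

Let $u_j$ be the tuple of maps $A_j\to B_j$ induced by $\theta_2(g),\dots,\theta_N(g)$, written in orthonormal bases. Put
\[\phi_j=|P_j(u_j)|^{2/e_j},\qquad\phi=\prod_{p_jq_j>0}\phi_j^{\,c_j}.\]
These functions do not depend on the orthonormal bases, so they are defined almost everywhere on $X$. They are positive by semistability, and bounded because $\|\theta(v)\|\le1$ for all unit vectors $v$.

By \eqref{eq:frame}, the map $z\mapsto H'(gl_z)$ is a holomorphic disc in $Y_{N-1}$. For almost every $g$, Lemma~\ref{lem:generic} extends $A_j$ and $B_j$ to holomorphic bundles on this disc. Choose holomorphic frames for them. Let $\tilde u_j$ be the tuple of matrices of the maps induced by $\theta(g_*\partial_2),\dots,\theta(g_*\partial_N)$. It is holomorphic in $z$. By \eqref{eq:frame} and the transformation rule for invariants,
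\[\phi_j(gl_z)=|P_j(\tilde u_j)|^{2/e_j}\,(\det h_{A_j})^{-1/p_j}(\det h_{B_j})^{1/q_j}\,(1-|z|^2)\]
outside a discrete set. The right side is continuous on $\DD$ and smooth where it is positive. Since $\log|P_j(\tilde u_j)|$ is subharmonic,
\[c_j\,D\log\phi_j\ge s_j\kappa(A_j)-(N-s_j)\kappa(B_j)-c_j .\]
If $p_jq_j=0$, the right side of this inequality is zero. So we may sum over all $j$ to bound $D\log\phi$ from below.

Since the $s_j$ increase, summation by parts and \eqref{eq:curv} give
\begin{align*}
\sum_js_j\kappa(A_j)&=s_l\,\kappa(E)-\sum_{j<l}(s_{j+1}-s_j)\kappa(E^j)\ \ge\ \sum_is_i|t\pi_i|^2,\\
-\sum_j(N-s_j)\kappa(B_j)&=-(N-s_l)\kappa(F)-\sum_{j<l}(s_{j+1}-s_j)\kappa(F^j)\\
&\ge\sum_j(N-s_j)|\pi'_jt|^2 .
\end{align*}
Hence $D\log\phi\ge\sum_{i,j}(N+s_i-s_j)|t_{ji}|^2-\sum_jc_j$. The right side is a bounded function on $X$, and Lemma~\ref{lem:stokes} applies.
\end{proof}

\subsection{Combining the two inequalities}

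\begin{proof}[Proof of Theorem~\ref{thm:steps}]
The map $E^{\le s}\to F/F^{\le s}$ induced by $t$ has rank $\tau(s)$, and its operator norm is at most one by \eqref{eq:schwarz}. So its squared Hilbert--Schmidt norm is at most $\tau(s)$, and
\[\sum_{i,j}(s_j-s_i)|t_{ji}|^2\le\int_0^N\sum_{s_i\le s<s_j}|t_{ji}|^2\,ds\le\int_0^N\tau(s)\,ds .\]
By Lemma~\ref{lem:rank} this is at most $R_N-R_{N-1}-\sum_jc_j$ almost everywhere. Integrate over $X$ and add the inequality of Lemma~\ref{lem:curv}. The result is $N\int_X|t|^2\le R_N-R_{N-1}$, which is \eqref{eq:step} by Lemma~\ref{lem:sum}. Summing over $N$ gives $\frac{n(n+1)}2\,d\le R_n$.

Suppose that equality holds. Then it holds in \eqref{eq:step} for $N=1$, that is, $d=R_1$. Both $d$ and $R_1$ are additive in direct sums, so $d=R_1$ for each irreducible summand of $\VV$. Consider one such summand. If $R_1=0$, its Higgs field vanishes. It is then unitary and of pure Hodge type, which is the case $k=0$ or $k=n+1$ of a homogeneous variation. If $R_1>0$, then $\int_X|\theta_1|^2=R_1$ and \eqref{eq:schwarz} force $\|\theta_1\|=1$ almost everywhere. The equality case of \eqref{eq:schwarz} gives $\delta_1=T$, so $\lambda_1=1$ by \eqref{eq:lim}. The summand is homogeneous by Proposition~\ref{prop:norm}.

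Conversely, for $\bigwedge^j\UU$ we have $x=j$ in \eqref{eq:ell}, and \eqref{eq:wedge} gives
\begin{equation}\label{eq:defect}
\ell_k-d=\binom{n+1}j\frac{(j-k)(j-k-1)}{n(n+1)} .
\end{equation}
Thus $d=\Lambda_n(p,q)\ge\frac2{n(n+1)}R_n$ for $\bigwedge^j\UU\otimes\WW$, and equality holds. Weighted ranks are additive in direct sums by \eqref{eq:HN}. So equality holds for every homogeneous variation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} i) and ii)]
The bound follows from Theorem~\ref{thm:steps} and $r_H(a,b)\le\min\{ap,bq\}$. If it is attained, then $\VV=\bigoplus_j\bigwedge^j\UU\otimes\WW_j$ is homogeneous, and $d=\ell_k(p,q)$ for some $k$. By \eqref{eq:defect}, this equation holds exactly when $\WW_j=0$ for $j\notin\{k,k+1\}$. This proves ii).

The group $\widetilde\Gamma$ is finitely generated and linear, hence residually finite. So it has a finite quotient into which its centre injects, and therefore unitary representations with any prescribed central character. Thus, for each $k$, some non-zero $\bigwedge^k\UU\otimes\WW$ is defined on $B$. Given $(p,q)$, choose $k$ with $k\le x\le k+1$. Then $(p,q)$ is a non-negative rational combination of the signatures of $\bigwedge^k\UU$ and $\bigwedge^{k+1}\UU$. So a multiple of $(p,q)$ is the signature of a variation as in ii).
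\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:real}]
The complexification has signature $(p,p)$. The sum $\sum_{a=1}^n\min\{a,n+1-a\}$ equals $\nu(\nu+1)$ for $n=2\nu$, and $(\nu+1)^2$ for $n=2\nu+1$. In both cases $\Lambda_n(p,p)=\frac{\nu+1}{2\nu+1}p$. The complex conjugate of $\bigwedge^{\nu+1}\UU$ is $\bigwedge^{n-\nu}\UU$. By Theorem~\ref{thm:main}~ii), the real VHS underlying $\bigwedge^{\nu+1}\UU\otimes\WW$ therefore attains the bound.
\end{proof}

\section{Arithmeticity}\label{sec:arith}

\begin{proof}[Proof of Corollary~\ref{cor:arith}]
An irreducible summand of $\VV_\CC$ has either $\lambda_1=1$ or $d=0$. In the first case Proposition~\ref{prop:norm} applies. In the second its Higgs field vanishes by Lemma~\ref{lem:sum}. Hence $\VV_\CC=\bigoplus_k\bigwedge^k\UU\otimes\WW_k$, and the exponent one has multiplicity $\sum_{k=1}^n\binom{n-1}{k-1}\rk\WW_k$.

Suppose that the spectrum is maximally degenerate. For $n=1$ we get $\rk\WW_1=1$. For $n>1$ the multiplicity is two, and $\rk\WW_k=\rk\WW_{n+1-k}$ by complex conjugation. So either $\rk\WW_1=\rk\WW_n=1$, or else $n=3$ and the only non-unitary summand is $\bigwedge^2\UU\otimes\WW_2$ with $\rk\WW_2=1$. In the second case the alternating polarization would be non-degenerate on this summand. By Borel density it would give a $G$-invariant alternating form on $\bigwedge^2\CC^4$, whose invariant bilinear forms are all symmetric. So $\UU\otimes\WW_1$ is the required summand.

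Suppose finally that $\rho(\Gamma)$ preserves a $\ZZ$-lattice. Let $\mathbf M$ be its Zariski closure, an algebraic group over $\mathbb Q$. We have $\rho(\Gamma)\subset\sigma(G)C$, where $\sigma$ is a non-trivial representation of $G$ and $C=\prod_k\mathrm U(\WW_k)$ commutes with it. The group $\sigma(G)C$ has finite index in its real Zariski closure, so it contains the identity component $\mathbf M(\RR)^\circ$. Sending $\sigma(g)c$ to the class of $g$ defines a proper homomorphism $\mathbf M(\RR)^\circ\to\PU(1,n)$. Its image contains a finite index subgroup of $\Gamma$, so it is onto by Borel density. The image of $\mathbf M(\ZZ)\cap\mathbf M(\RR)^\circ$ is discrete and also contains a finite index subgroup of the lattice $\Gamma$. It is therefore commensurable with $\Gamma$, which means that $\Gamma$ is arithmetic.
\end{proof}

\end{document}
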